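\documentclass{article}
\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pistol}{0^{\text{\P}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\title{Kunen-Like Models with an Arbitrary Value of $2^\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

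\begin{abstract}
Let $\lambda$ be a cardinal of cofinality greater than $\kappa$. From an $H_\lambda$-strong cardinal $\kappa$ we construct a model in which $\kappa$ is the only measurable cardinal, it has a single normal measure $U$, every $\sigma$-complete ultrafilter is isomorphic to a finite power of $U$, and $2^\kappa=\lambda$. This was known for $\lambda=\kappa^+$ (Kunen, Silver) and for $\lambda=\kappa^{++}$ (Ben-Neria and Kaplan). We also show that the Ultrapower Axiom is consistent with the failure of GCH at a strong cardinal. In place of coding by stationary sets, the construction makes the generic objects added at different cardinals cohere with each other.
\end{abstract}

\section{Introduction}

Large cardinals constrain the continuum function. Two classical instances are the following (see \cite{Kanamori}).
\begin{enumerate}
\item By a theorem of Scott, the Generalized Continuum Hypothesis (GCH) cannot fail for the first time at a measurable cardinal.
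\item By a theorem of Solovay, the Singular Cardinal Hypothesis holds above a strongly compact cardinal.
\end{enumerate}
Much more can be proved if the ultrafilters of the universe are assumed to be well organized. The Ultrapower Axiom (UA) says that any two ultrapower embeddings $j_0:V\to M_0$ and $j_1:V\to M_1$ by $\sigma$-complete ultrafilters can be followed by internal ultrapower embeddings $k_0:M_0\to N$ and $k_1:M_1\to N$ with $k_0\circ j_0=k_1\circ j_1$. Goldberg \cite{Goldberg} proved that UA implies GCH from the least supercompact cardinal on. The simplest nontrivial model of UA is $L[U]$, where
\begin{itemize}
\item $\kappa$ is the only measurable cardinal, $U$ is its only normal measure, and every $\sigma$-complete ultrafilter is isomorphic to a finite power of $U$ (Kunen \cite{Kunen70});
\item GCH holds (Silver \cite{Silver}).
\end{itemize}

Ben-Neria and Kaplan \cite{BK} call a model with the first property \emph{Kunen-like}. Starting with a $(\kappa+2)$-strong cardinal, they built a Kunen-like model of $2^\kappa=\kappa^{++}$. One may still ask whether this structure of ultrafilters puts some bound on $2^\kappa$, and whether UA implies $2^\kappa=\kappa^+$ when $\kappa$ is strong. We show that the answer to both questions is negative.

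Say that $\kappa$ is \emph{$H_\lambda$-strong} if it is the critical point of some $j:V\to M$ with $j(\kappa)\geq\lambda$ and $H_\lambda\subseteq M$. We write $K$ for the core model and $\pistol$ for the sharp of an inner model with a strong cardinal.

\begin{theorem}\label{Thm:Main}
Assume that $V=K$ and $\pistol$ does not exist. Let $\lambda\geq\kappa^{++}$ be a cardinal with $\cf(\lambda)>\kappa$, and suppose that $\kappa$ is $H_\lambda$-strong. Then some inner model containing $H_\lambda$ has a cofinality-preserving generic extension, of the form $L[X,U]$, in which
\begin{enumerate}
\item $\kappa$ is the only measurable cardinal and $U$ is its only normal measure,
\item every $\sigma$-complete ultrafilter is isomorphic to a finite power $U^n$,
\item $2^\kappa=\lambda$.
\end{enumerate}
\end{theorem}

Together with $L[U]$, this covers every value of $2^\kappa$ allowed by K\"onig's theorem, including singular and weakly inaccessible values.

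\begin{theorem}\label{Thm:Strong}
Assume that $V=K$, $\pistol$ does not exist, and $\kappa$ is a strong cardinal. Let $\eta$ be a successor ordinal with $2\leq\eta<\kappa$. There is a cofinality-preserving generic extension in which UA holds, $\kappa$ is strong, and $2^\alpha=\alpha^{+\eta}$ for every measurable cardinal $\alpha>\eta$.
\end{theorem}

In particular, UA with a strong cardinal and the failure of GCH at every measurable cardinal is equiconsistent with a strong cardinal. For $\lambda=\kappa^{++}$, the hypothesis of Theorem \ref{Thm:Main} is that of \cite{BK}. We do not determine the exact consistency strength of its conclusion. The hypothesis $o(\kappa)=\kappa^{++}$ suffices for $2^\kappa=\kappa^{++}$ at a measurable cardinal \cite{Gitik}, even with a unique normal measure \cite{BG}, and we leave open whether it suffices for a Kunen-like model. For $\lambda=\kappa^{+n}$, and many other $\lambda$, our hypothesis is necessary if the extension of $K$ is to satisfy covering for countable sets (Proposition \ref{Prop:Necessary}).

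The control of measures by forcing goes back to Friedman and Magidor \cite{FM}, who obtained a unique normal measure with $2^\kappa=\kappa^{++}$. They combined nonstationary supports with the method of lifting by fusion of Friedman and Thompson \cite{FT}, which Friedman and Honz\'ik \cite{FH} applied to larger values of $2^\kappa$. Fusion determines the generic filter of an ultrapower at every stage except the critical point. In \cite{FM} and \cite{BK} that stage is recovered from a code, made by destroying stationary sets. The coding of \cite{BK}, which also handles non-normal ultrafilters, adds clubs to $\kappa^+$ along an iteration whose initial segments force $2^\kappa=\kappa^+$, and so it stops at $\kappa^{++}$. Kaplan has removed coding from the theorem of \cite{FM} on the number of normal measures \cite{KaplanNumber}, and has preserved UA together with a strong cardinal by discrete products \cite{KaplanUA}. These products preserve $2^\kappa=\kappa^+$. He remarks in \cite{KaplanUA} that adapting \cite{BK} to a strong cardinal seems plausible but technically involved.

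We recover the critical stage in a different way. Stage $\alpha$ of our iteration adds functions $x^\alpha_s:\alpha\to\alpha$, indexed by the singletons and pairs from a cardinal $F(\alpha)$. It forces that if a regular cardinal $\beta$ is closed under $x^\alpha_s$, then $x^\alpha_s\uhr\beta$ is a function added at stage $\beta$, with an index of the same type as $s$. This is reminiscent of Kunen's device of adding a generic tree and then a branch through it \cite{Kunen78}. An elementary embedding with critical point $\delta$ now induces a type-preserving map between the index sets at stage $\delta$ of its domain and its target. The types are taken from the rigid relation of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}, and this makes the map the identity. The argument does not need the embedding to be internal to its domain, so it applies equally to non-normal ultrafilters. From \cite{BK} we take the division into a blueprint and its realization, and the idea of using a long well-ordered family of generic functions to exclude short extenders.

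Section \ref{Sec:Blueprint} states the blueprint and shows that it determines all $\sigma$-complete ultrafilters of the extension. Section \ref{Sec:Realizing} constructs the posets and proves the two theorems.

\medskip\noindent
As in \cite{BK}, $q\geq p$ means that $q$ is the stronger condition. The word \emph{regular} always means ``uncountable regular cardinal'', and all other ordinals are \emph{nonregular}. An \emph{ultrapower embedding} is one given by a $\sigma$-complete ultrafilter. For an extender or ultrafilter $E$, the associated embedding is $j_E:V\to M_E$.

\section{A Blueprint for Controlling $\sigma$-complete Ultrafilters in Generic Extensions}\label{Sec:Blueprint}

\subsection{The Ground Model}

Throughout, $\pistol$ does not exist and $V=K=L[\vec E]$ is the core model, with Jensen's indexing. Let $\Ext_\delta$ be the collection of total extenders on $\vec E$ with critical point $\delta$, ordered by their indices. Let $\rho(\beta)$ be the least inaccessible cardinal above $\beta$ and above $j_E(\beta)$ for all $E\in\Ext_\beta$, if there is one. We use the following standard facts. See \cite[Chapter 8]{Zeman}, and for (K4) also \cite[Section 1.1]{GM} and \cite{Schindler}.

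\begin{enumerate}[label=(K\arabic*)]
\item GCH holds, $V$ has a canonical well-order, and $V$ is the core model of each of its set-generic extensions.
\item If $E\in\Ext_\delta$, then $E\notin M_E$ and $(\Ext_\delta)^{M_E}$ consists of the predecessors of $E$ in $\Ext_\delta$. If $\lambda\leq j_E(\delta)$ is a cardinal, then $H_\lambda\subseteq M_E$, and the canonical well-orders of $V$ and $M_E$ agree on $H_\lambda$.
\item If $\delta$ is measurable and $\beta<\delta$, then $\rho(\beta)<\delta$. If $E\in\Ext_\delta$, then every element of $M_E$ is $j_E(f)(a)$ for a function $f$ on $[\delta]^{<\omega}$ and a finite $a\subseteq\rho^{M_E}(\delta)$.
\item Let $V[G]$ be a set-generic extension, possibly trivial. Let $j:V[G]\to M$ be elementary and definable in $V[G]$, with $M$ closed under $\omega$-sequences. Then $j\uhr V:V\to K^M$ is the map of a linear iteration $\la N_\xi,j_{\xi,\zeta}\ra$ by extenders $E_\xi\in(\Ext_{\kappa_\xi})^{N_\xi}$, whose critical points $\kappa_\xi$ are strictly increasing.
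\end{enumerate}
By (K2) and (K3), $j_E(\delta)$ increases with $E\in\Ext_\delta$.

\begin{lemma}\label{Lem:Finite}
If every countable set of ordinals in $V[G]$ is covered by a set which is countable in $V$, then the iteration in (K4) is finite.
\end{lemma}
\begin{proof}
Otherwise $\{\kappa_n\mid n<\omega\}\in M$. By elementarity this set is covered by some $y\subseteq\sup_n\kappa_n$ which is countable in $K^M$. The models $K^M$ and $N_\omega$ have the same subsets of $\sup_n\kappa_n$, so $y$ is a countable set of $N_\omega$. Hence $y=j_{m,\omega}(\bar y)=j_{m,\omega}[\bar y]$ for some $m<\omega$ and $\bar y\in N_m$. This puts the critical point $\kappa_m$ of $j_{m,\omega}$ in its range.
\end{proof}

\begin{lemma}\label{Lem:Strength}
Let $\lambda\geq\kappa^{++}$ be a cardinal with $\cf(\lambda)>\kappa$. If $\kappa$ is $H_\lambda$-strong, then some $E\in\Ext_\kappa$ satisfies $\lambda\leq j_E(\kappa)<\lambda^+$.
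\end{lemma}
\begin{proof}
The $(\kappa,\lambda)$-extender derived from a witness gives $j:V\to M$ with $H_\lambda\subseteq M$, ${}^\kappa M\subseteq M$ and $j(\kappa)<\lambda^+$. Let $E$ be the first extender of the iteration given by (K4). Then $j_E(\kappa)\leq j(\kappa)$. Since $H_\lambda\subseteq M\subseteq M_E$, we have $E\notin H_\lambda$, and so $j_E(\kappa)\geq\lambda$.
\end{proof}

A \emph{ladder system} assigns to each ordinal $\mu$ of cofinality $\omega$ an increasing cofinal map $\ell_\mu:\omega\to\mu$. Its \emph{coloring} of pairs $\nu<\mu$ is defined by $c(\{\nu,\mu\})=n+1$ if $\cf(\mu)=\omega$ and $\nu=\ell_\mu(n)$, and $c(\{\nu,\mu\})=0$ otherwise. The next lemma is the argument of \cite{VPH}.

\begin{lemma}[ZFC]\label{Lem:Rigid}
Let $c$ be the coloring of a ladder system below $\lambda$, where $\cf(\lambda)>\omega$. The only strictly increasing map $e:\lambda\to\lambda$ which preserves $c$ is the identity.
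\end{lemma}
\begin{proof}
Suppose $e(\mu_0)>\mu_0$, and let $\mu=\sup_n e^n(\mu_0)<\lambda$. Then $e[\mu]\subseteq\mu$, and $e$ moves every point of $[\mu_0,\mu)$. Preservation of $c$ gives $e(\ell_\mu(n))=\ell_{e(\mu)}(n)$ for all $n$. Thus $e(\mu)=\sup_n e(\ell_\mu(n))\leq\mu$. So $e$ fixes $\mu$, and therefore it fixes every $\ell_\mu(n)$, a contradiction.
\end{proof}

From now on, $c$ is the coloring obtained by taking each $\ell_\mu$ least in the canonical well-order of $V$.

\subsection{The Coherence Blueprint}

\begin{definition}
A function $F$, defined on a set $A$ of measurable cardinals, is \emph{admissible} if the following hold.
\begin{enumerate}
\item For $\alpha\in A$, $F(\alpha)\geq\alpha^{++}$ is a cardinal of cofinality greater than $\alpha$, and it is smaller than every measurable cardinal above $\alpha$.
\item If $E\in\Ext_\delta$ and $\delta\in j_E(A)$, then $\delta\in A$ and $j_E(F)(\delta)\leq F(\delta)$.
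\end{enumerate}
An extender $E\in\Ext_\delta$ is \emph{correct} if $j_E(F)\uhr(\delta+1)=F\uhr(\delta+1)$.
\end{definition}

Note that $E\in\Ext_\delta$ is always correct when $\delta\notin A$, and that $j_E(F)(\delta)<j_E(\delta)$ whenever the left side is defined.

Fix an admissible $F$. We consider nonstationary support iterations $\po=\la\po_\alpha,\dot\qo_\alpha\ra$ which force only at the stages in $A$. A condition of $\po_\gamma$ is a function $p$ on a set $\supp(p)\subseteq A\cap\gamma$ which is nonstationary in every inaccessible cardinal. Each $p(\alpha)$ is a $\po_\alpha$-name, of least possible rank, for an element of $\dot\qo_\alpha$. For a generic $G\subseteq\po$, we write $G_\gamma$ and $G(\alpha)$ for the induced filters on $\po_\gamma$ and $\qo_\alpha$.

Let $I_\alpha$ be the set of subsets of $F(\alpha)$ of size $1$ or $2$. Stage $\alpha$ will add a sequence $x^\alpha=\la x^\alpha_s\mid s\in I_\alpha\ra$ of functions from $\alpha$ to $\alpha$. Its approximations are defined in $V[G_\alpha]$, where $x^\beta$ is available for $\beta\in A\cap\alpha$.

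\begin{definition}\label{Def:Nodes}
For $s\in I_\alpha$, let $\hat s$ be the set of nonempty subsets of $s$. A nonempty $b\subseteq I_\alpha$ is \emph{closed} if $\hat s\subseteq b$ for all $s\in b$.
\begin{enumerate}
\item A \emph{node} of height $\hgt(u)=\gamma<\alpha$ is a sequence $u=\la u_s\mid s\in b\ra$, where $b$ is closed, $|b|<\alpha$, and each $u_s:\gamma\to\alpha$ vanishes at regular arguments. It is an \emph{$s$-node} if $b=\hat s$. For $s\in b$ and $\xi\leq\gamma$, let $u[s,\xi]$ be the $s$-node $\la u_t\uhr\xi\mid t\in\hat s\ra$. We define $x^\alpha[s,\xi]$ in the same way. Two nodes are \emph{compatible} if they agree wherever both are defined.
\item An $s$-node $u$ of regular height $\beta$ is \emph{acceptable} if one of the following holds:
\begin{enumerate}
\item $u_s$ takes a value $\geq\beta$;
\item $\beta\in A$, and there is an increasing, $c$-preserving map $\pi:s\to F(\beta)$ such that $u_t=x^\beta_{\pi[t]}$ for all $t\in\hat s$.
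\end{enumerate}
\item A node $u$ is \emph{legal} if $u[s,\beta]$ is acceptable for all $s\in\dom(u)$ and all regular $\beta\leq\hgt(u)$.
\item A node is \emph{$(b,\gamma)$-small} if it has domain $b$ and height $\gamma+1$, and all its values are at most $\gamma$.
\end{enumerate}
\end{definition}

\begin{definition}[Coherence blueprint]\label{Def:Blueprint}
The iteration $\po$ satisfies the \emph{coherence blueprint} for $F$ if, for each $\alpha\in A$, the following hold in $V[G_\alpha]$.
\begin{enumerate}[label=(B\arabic*)]
\item $\qo_\alpha\subseteq H_{F(\alpha)^+}$ has size at most $F(\alpha)^\alpha$. The poset and the objects in (B3) and (B4) are defined uniformly from $F\uhr(\alpha+1)$, $c\uhr[F(\alpha)]^2$ and $G_\alpha$. The definitions are absolute to inner models which contain these parameters and all functions from $\alpha$ to $F(\alpha)$.
\item $\qo_\alpha$ is $\alpha^{++}$-c.c. For each $\mu<\alpha$ it has a dense subset $\qo^\mu_\alpha$ in which every increasing sequence of length at most $\mu$ has an upper bound.
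\item Each condition $p$ has an associated set $T(p)$ of legal nodes, and $q\geq p$ if and only if $T(q)\subseteq T(p)$. A legal node $u$ is in $T(p)$ if and only if $u[s,\xi+1]\in T(p)$ for all $s\in\dom(u)$ and all nonregular $\xi<\hgt(u)$. For $u\in T(p)$ there is a condition $p^u$ such that $T(p^u)$ consists of the nodes in $T(p)$ which are compatible with $u$.
\item A generic $G(\alpha)$ yields a sequence $x^\alpha$ such that $p\in G(\alpha)$ if and only if $x^\alpha[s,\xi]\in T(p)$ for all $s\in I_\alpha$ and $\xi<\alpha$. The functions $x^\alpha_{\{\nu\}}$, $\nu<F(\alpha)$, are pairwise distinct.
\item Given $p$ and dense open sets $\la D_\gamma\mid\gamma<\alpha\ra$, there are $q\geq p$ and a continuous $\subseteq$-increasing sequence $\la b_\gamma\mid\gamma<\alpha\ra$ of closed sets of size less than $\alpha$, such that $q^u\in D_\gamma$ for all $\gamma$ and all $(b_\gamma,\gamma)$-small $u\in T(q)$.
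\item Given $p$ and $\alpha$ many dense open sets, there is $q\geq p$ such that each of them has a subset of size at most $\alpha$ which is predense above $q$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:Blueprint}
Let $F$ be admissible, let $\po$ satisfy the coherence blueprint for $F$, and let $G\subseteq\po$ be generic. The following hold in $V[G]$.
\begin{enumerate}
\item Cofinalities are preserved, and $2^\alpha=F(\alpha)$ for all $\alpha\in A$.
\item If $E\in\Ext_\delta$ is correct, then $j_E$ has a definable lift $j_E^*:V[G]\to M_E[G^E]$ with $G^E_{\delta+1}=G_{\delta+1}$.
\item Every ultrapower embedding is a finite composition of internal ultrapower embeddings, each of which is, in the sense of its domain, of the form $j^*_E$ for a correct $E$.
\item UA holds.
\end{enumerate}
\end{theorem}

\subsection{Preservation and Lifting}

Fix $\po$ and $G$ as in the theorem. By (B1), $\po_\beta\in V_\delta$ whenever $\beta<\delta$ and $\delta$ is measurable. Say that $q\in\po_\gamma$ \emph{reduces} a dense open set $D\subseteq\po_\gamma$ to $\beta+1$ if
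\[
\{w\in\po_{\beta+1}\mid w\fr q\uhr(\beta,\gamma)\in D\}
\]
is dense above $q\uhr(\beta+1)$. This property passes to extensions of $q$. The next two lemmas adapt the fusion argument of \cite{FM} to the closure available in (B2).

\begin{lemma}\label{Lem:Tail}
Let $\beta<\gamma$, and let $\D$ be a family of dense open subsets of $\po_\gamma$ whose size is less than every element of $A\cap(\beta,\gamma)$. Every $p\in\po_\gamma$ has an extension $q$, with $q\uhr(\beta+1)=p\uhr(\beta+1)$, which reduces all members of $\D$ to $\beta+1$.
\end{lemma}
\begin{proof}
We may assume that $\alpha_0=\min(A\cap(\beta,\gamma))$ exists. Then $|\po_{\beta+1}|<\alpha_0$. For a single set $D$, choose extensions $r_\xi\in D$ of $p$ whose restrictions $w_\xi$ to $\beta+1$ form a maximal antichain above $p\uhr(\beta+1)$. For $\alpha>\beta$, let $q(\alpha)$ be a name which $w_\xi$ forces to equal $r_\xi(\alpha)$, reading this as the trivial condition outside $\supp(r_\xi)$. Above $\beta$, the support of $q$ is a union of fewer than $\alpha_0$ supports contained in $[\alpha_0,\gamma)$. So $q$ is a condition, and it reduces $D$.

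In general, treat the members of $\D$ one at a time, in $\mu=|\D|$ steps. After each step, strengthen every coordinate $\alpha>\beta$ of the support so that it is forced into $\dot\qo^\mu_\alpha$. At limit steps, take the union of the supports and use (B2) in each coordinate.
\end{proof}

\begin{lemma}\label{Lem:IterationFusion}
Let $\delta$ be inaccessible, with $\po_\beta\in V_\delta$ for all $\beta<\delta$. For $\beta<\delta$, let $\D_\beta$ be a family of dense open subsets of $\po_\delta$ whose size is less than every element of $A\cap(\beta,\delta)$. For every $p\in\po_\delta$ there are $q\geq p$ and a club $C\subseteq\delta$ such that, for all $\beta\in C$, $q$ reduces the members of $\D_\beta$ to $\beta+1$.
\end{lemma}
\begin{proof}
We build increasing conditions $p_i$ starting with $p_0=p$, decreasing clubs $C_i$ disjoint from $\supp(p_i)$, and a continuous increasing sequence of ordinals $\beta_i\in C_i$. All conditions after $p_i$ will agree with $p_i$ on $\beta_i+1$.

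Given $p_i$, let $p_{i+1}$ reduce the members of $\D_{\beta_i}$ to $\beta_i+1$, by Lemma \ref{Lem:Tail}. Then choose $C_{i+1}$ and $\beta_{i+1}$. For $\alpha>\beta_i$ in $\supp(p_{i+1})$, let $i'\leq i$ be least with $\alpha\in\supp(p_{i'+1})$, and put $\mu_\alpha=\sup(C_{i'+1}\cap\alpha)<\alpha$. Strengthen $p_{i+1}(\alpha)$ so that it is forced into $\dot\qo_\alpha^{\mu_\alpha}$.

At a limit $l\leq\delta$, let $\beta_l=\sup_{i<l}\beta_i$ and $C_l=\bigcap_{i<l}C_i$, and let $S$ be the union of the earlier supports. The set $S$ is nonstationary in each inaccessible $\tau$. For $\tau<\beta_l$, this is because $S\cap\tau$ has stabilized. For $\tau=\beta_l$, it is because $S$ misses $\{\beta_i\mid i<l\}$. For $\tau>\beta_l$, it is because $l<\tau$. Coordinates below $\beta_l$ are eventually constant, and $\beta_l\notin S$. If $\alpha\in S$ is above $\beta_l$, then $l\leq\beta_l\leq\mu_\alpha$, so (B2) gives an upper bound in coordinate $\alpha$. This defines $p_l$. Finally, take $q=p_\delta$ and $C=\{\beta_i\mid i<\delta\}$.
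\end{proof}

\begin{lemma}\label{Lem:Preservation}${}$
\begin{enumerate}
\item Let $\delta$ be as in Lemma \ref{Lem:IterationFusion}. For any ordinal $\theta$, every $f:\delta\to\theta$ in $V[G_\delta]$ has a name coded by a subset of $\delta\times\theta\times V_\delta$ of size at most $\delta$.
\item $\po$ adds no $\omega$-sequences of ordinals. For $\mu$ regular in $V$, the range of every $f:\mu\to V$ in $V[G]$ is covered by a set of size at most $\mu$ in $V$. Hence $\po$ preserves cofinalities.
\item Let $\alpha\in A$. In $V[G_\alpha]$, $\alpha$ is inaccessible, $2^\alpha=\alpha^+$ and $F(\alpha)^\alpha=F(\alpha)$. In $V[G]$, $2^\alpha=F(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{Lem:IterationFusion} to the sets of conditions deciding $\dot f(\xi)$, for $\xi<\beta$, to get $q\in G_\delta$ and $C$. Use the triples $(\xi,\zeta,w)$ such that, for some $\beta\in C$, $w\in\po_{\beta+1}$ extends $q\uhr(\beta+1)$ and $w\fr q\uhr(\beta,\delta)$ forces $\dot f(\xi)=\zeta$.

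(2) Lemma \ref{Lem:Tail} gives the first assertion, and shows that $f\in V[G_{\mu+1}]$. Let $\gamma=\sup(A\cap(\mu+1))$. If $\gamma<\mu$, then $\po_{\mu+1}=\po_{\gamma+1}$ is $\gamma^{++}$-c.c., by (B2) and $|\po_\gamma|\leq\gamma^+$. So it is $\mu^+$-c.c. If $\gamma=\mu$, use (1) for $\po_\mu$, and use (B6) for $\qo_\mu$ in case $\mu\in A$.

(3) Each subset of $\beta<\alpha$ is added by $\po_{\beta+1}\in V_\alpha$, so $\alpha$ remains inaccessible. Counting the names in (1) gives the two equalities in $V[G_\alpha]$. By (B6), $\qo_\alpha$ adds at most $|\qo_\alpha|^\alpha=F(\alpha)$ subsets of $\alpha$, and by (B4) it adds that many. The later stages add none.
\end{proof}

This proves part (1) of Theorem \ref{Thm:Blueprint}. The next lemma gives part (2).

\begin{lemma}\label{Lem:Lift}
Let $E\in\Ext_\delta$ be correct. In $V[G]$ there is a filter $G^E\subseteq j_E(\po)$, generic over $M_E$, with $j_E[G]\subseteq G^E$ and $G^E_{\delta+1}=G_{\delta+1}$.
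\end{lemma}
\begin{proof}
Write $j=j_E$ and $M=M_E$. We have $j(\po)_\delta=\po_\delta$. Suppose $\delta\in A$. Then $F(\delta)=j(F)(\delta)<j(\delta)$, so by (K2), $H_{F(\delta)}\subseteq M$ and $c^M$ agrees with $c$ below $F(\delta)$. Since $\cf(F(\delta))>\delta$, Lemma \ref{Lem:Preservation}(1) shows that $M[G_\delta]$ contains all functions from $\delta$ to $F(\delta)$ of $V[G_\delta]$. By (B1), the two models have the same $\qo_\delta$. So, whether or not $\delta\in A$, we may regard $G_{\delta+1}$ as an $M$-generic filter on $j(\po)_{\delta+1}$. We extend it in three steps.

\medskip\noindent\textbf{Step 1: the stages below $j(\delta)$.}
For $q\in\po_\delta$ we have $j(q)\uhr(\delta+1)=q$, as $\supp(q)$ is nonstationary. Let $G^E_{j(\delta)}$ be generated by the directed set of conditions
\[
w\fr j(q)\uhr(\delta,j(\delta)),\qquad\text{where } q\in G_\delta,\ w\in G_{\delta+1},\ w\geq q .
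\]
Let $D\in M$ be dense open in $j(\po_\delta)$. Write $D=j(f)(a)$ as in (K3), where all values of $f$ are dense open. By (K3), Lemma \ref{Lem:IterationFusion} applies to $\D_\beta=\{f(\bar a)\mid\bar a\in[\rho(\beta)]^{<\omega}\}$. It gives $q\in G_\delta$ and a club $C$. Since $\delta\in j(C)$, the condition $j(q)$ reduces $D$ to $\delta+1$. Hence our filter meets $D$. So $j$ lifts to $V[G_\delta]$, and we keep the letter $j$ for this lift.

\medskip\noindent\textbf{Step 2: stage $j(\delta)$, if $\delta\in A$.}
Write $x=x^\delta$. For a closed $b\subseteq I_\delta$ of size at most $\delta$ in $V[G_\delta]$, define a node $m_b$ with domain $j[b]$ and height $\delta+1$ by
\[
(m_b)_{j(s)}=x_s\fr\la0\ra .
\]
If $f:\delta\to b$ is onto, then $f$, $j(f)$ and $x$ belong to $M[G^E_{j(\delta)}]$, and therefore so does $m_b$.

We claim that $m_b\in T(j(p))$ for every $p\in G(\delta)$. For $s\in b$ and $\xi<\delta$, the node $m_b[j(s),\xi]=j(x[s,\xi])$ is in $T(j(p))$ by (B4). The node $m_b[j(s),\delta]$ is acceptable, as witnessed by $\pi=j^{-1}\uhr j(s)$. Indeed $\delta\in j(A)$, the stage $\delta$ generic sequence of $G^E$ is $x$, and $c^M(j(s))=c(s)=c^M(s)$ for pairs $s$. Thus $m_b$ is legal. Since $\delta$ is regular, the claim follows from (B3).

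Let $G^E(j(\delta))$ be generated by the directed set of all $j(p)^{m_b}$, for $p\in G(\delta)$ and $b$ as above. A dense open subset $D$ of $j(\qo_\delta)$ in $M[G^E_{j(\delta)}]$ has the form $j(f)(a)$, where $a\subseteq\rho^M(\delta)$ is finite and $f\in V[G_\delta]$ has dense open values. By (B2), the sets $D_\gamma=\bigcap\{f(\bar a)\mid \bar a\in[\rho(\gamma)]^{<\omega}\}$, for $\gamma<\delta$, are dense open. Take $q\in G(\delta)$ and $\vec b$ as in (B5), and let $b=\bigcup_\gamma b_\gamma$. By continuity $j(\vec b)_\delta=j[b]$, and $m_b$ is $(j[b],\delta)$-small. Hence $j(q)^{m_b}\in j(\vec D)_\delta\subseteq D$.

\medskip\noindent\textbf{Step 3: the stages above $j(\delta)$.}
Let $G^E$ be generated by the conditions $w\fr j(q)\uhr(j(\delta),\infty)$, where $q\in G$ and $w\in G^E_{j(\delta)+1}$ extends $j(q)\uhr(j(\delta)+1)$. Let $D=j(f)(a)$ be dense open in $j(\po)$. By Lemma \ref{Lem:Tail}, some $q\in G$ reduces all $\delta$ many values of $f$ to $\delta+1$. Then $j(q)$ reduces $D$ to $j(\delta)+1$, so $G^E$ meets $D$.
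\end{proof}

\subsection{Proof of Theorem \ref{Thm:Blueprint}}

The main point is that the lifts just constructed are the only ones, even among embeddings which are not definable over their domain.

\begin{lemma}\label{Lem:Unique}
Work in $V[G]$. Let $N[G']$ be the target of a definable elementary embedding of $V[G]$, where $N$ and $G'$ are the images of $V$ and $G$. Let $k:N[G']\to N'[H]$ be elementary, where $N'$ and $H$ are the images of $N$ and $G'$, and $N'[H]$ is closed under $\omega$-sequences. Suppose that $k\uhr N=k_0\circ j$, where
\begin{itemize}
\item $j:N\to M$ is the ultrapower of $N$ by some $E\in(\Ext_\delta)^N$, and
\item $k_0:M\to N'$ is the identity, or is elementary and its critical point is a measurable cardinal of $M$ above $\delta$.
\end{itemize}
Then $E$ is correct in $N$. Moreover $k=k'\circ j^*$, where $j^*$ is the lift of $j$ given by Lemma \ref{Lem:Lift} in $N[G']$, and $k'$ is an elementary embedding extending $k_0$.
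\end{lemma}
\begin{proof}
In this proof $A,F,c,\po$ and $x^\delta$ are those of $N[G']$. The map $k_0$ is the identity on a rank initial segment of $M$ which contains $j(F)\uhr(\delta+1)$ and $j(\po)_{\delta+1}$. For $q\in G'_\delta$ we have $k(q)\in H$ and $k(q)\uhr\delta=q$. Hence $H_\delta=G'_\delta$.

\begin{claim}
$E$ is correct and $H_{\delta+1}=G'_{\delta+1}$.
\end{claim}
\begin{proof}
If $\delta\notin A$, this follows from admissibility. Assume $\delta\in A$ and write $x=x^\delta$. The cardinal $\delta$ is regular in $N'$, and so in $N'[H]$. For $s\in I_\delta$, the $k(s)$-node $k(x)[k(s),\delta]$ is acceptable, by (B3) and (B4). Its entries are the functions $k(x_t)\uhr\delta=x_t$, for $t\in\hat s$, and their values are below $\delta$. So clause (b) of Definition \ref{Def:Nodes}(2) holds. In particular $\delta\in k(A)$. Let $y$ be the stage $\delta$ generic sequence of $H$, and let $\lambda=k(F)(\delta)=j(F)(\delta)$.

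Consider singletons $s$ first. Since the functions $y_{\{\mu\}}$ are distinct, for each $\nu<F(\delta)$ there is a unique $e(\nu)<\lambda$ with $x_{\{\nu\}}=y_{\{e(\nu)\}}$. For a pair $s$, the witness $\pi$ to acceptability must then send $k(\nu)$ to $e(\nu)$ for both $\nu\in s$. It follows that $e:F(\delta)\to\lambda$ is strictly increasing, and that
\[
c^{N'}(e[s])=c^{N'}(k(s))=c(s)\qquad\text{and}\qquad x_s=y_{e[s]}
\]
for all pairs $s$. In particular $F(\delta)\leq\lambda$. Admissibility gives $F(\delta)=\lambda$, so $E$ is correct.

By (K2) and the assumption on $k_0$, the colorings $c$, $c^M$ and $c^{N'}$ agree below $\lambda$. By Lemma \ref{Lem:Preservation}(2), $N'$ contains all $\omega$-sequences of ordinals of $N'[H]$, and hence all those of $V[G]$. So in $V[G]$ the ordinal $\lambda$ has uncountable cofinality, and $c^{N'}$ is the coloring of a ladder system. Lemma \ref{Lem:Rigid}, applied in $V[G]$, shows that $e$ is the identity. Thus $y=x$. As in Lemma \ref{Lem:Lift}, the stage $\delta$ poset is the same over $N$, $M$ and $N'$. Now (B4) gives $H(\delta)=G'(\delta)$.
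\end{proof}

Let $G''=j^*(G')$. We show that $k_0[G'']\subseteq H$ by following the three steps of Lemma \ref{Lem:Lift}.

A generating condition of Step 1 is sent by $k_0$ to $w\fr k(q)\uhr(\delta,k(\delta))$. This is in $H$, since $w\in H_{\delta+1}$ and $k(q)\in H$. So $k_0$ lifts to a map $k_1$ on $M[G''_{j(\delta)}]$, and $k_1\circ j^*$ agrees with $k$ on $N[G'_\delta]$.

A generating condition of Step 2 is sent by $k_1$ to $k(p)^{k_1(m_b)}$. Since $k_1$ fixes all ordinals up to $\delta$, the node $k_1(m_b)$ has domain $k[b]$, and its entry at $k(s)$ is $x_s\fr\la0\ra=k(x_s)\uhr(\delta+1)$. So every node $k(x)[t,\xi]$ is compatible with $k_1(m_b)$. It also lies in $T(k(p))$, because $k(p)\in H(k(\delta))$. By (B3) and (B4), $k(p)^{k_1(m_b)}\in H(k(\delta))$.

We now have $k_0[G''_{j(\delta)+1}]\subseteq H$, and Step 3 is handled in the same way as Step 1. Therefore $k_0$ lifts to $k':M[G'']\to N'[H]$. The maps $k'\circ j^*$ and $k$ agree on $N$ and on $G'$, so they are equal.
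\end{proof}

We also need a standard fact about factors of ultrapowers (compare \cite{Goldberg}).

\begin{lemma}[ZFC]\label{Lem:Factor}
Let $j$ be a definable elementary embedding of the universe into $M$, and let $k:M\to M'$ be elementary and definable over $M$. If $k\circ j$ is an ultrapower embedding, then so is $j$, and $k$ is an internal ultrapower embedding of $M$.
\end{lemma}
\begin{proof}
Choose $X$ and $w\in k(j(X))$ such that every element of $M'$ is $k(j(f))(w)$ for some function $f$ on $X$. Then $k$ is the ultrapower map of $M$ by the ultrafilter $W\in M$ on $j(X)$ derived from $k$ and $w$. For $y\in M$, write $k(y)=k(j(f))(w)$. Then $y$ is the value which $j(f)$ takes on a set in $W$. So every element of $M$ is $j(f')(W)$ for some $f'$, and $j$ is an ultrapower embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Blueprint}]
Parts (1) and (2) have been proved.

(3) Let $i:V[G]\to N'[H]$ be an ultrapower embedding, with $H=i(G)$. By (K4) and Lemma \ref{Lem:Finite}, $i\uhr V$ is the map of a finite iteration $\la N_m,j_{m,m'}\mid m\leq m'\leq n\ra$, with $N_n=N'$. Apply Lemma \ref{Lem:Unique} $n$ times, taking $k_0=j_{m+1,n}$ at step $m$. This gives
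\[
i=k'\circ j^*_{n-1,n}\circ\dots\circ j^*_{0,1},
\]
where each $j^*_{m,m+1}$ is the internal lift of a correct extender and $k'$ is the identity on $N'$. The generic filter of the domain of $k'$ is then contained in $H$, so it equals $H$, and $k'$ is the identity. By repeated use of Lemma \ref{Lem:Factor}, each $j^*_{m,m+1}$ is an internal ultrapower embedding.

(4) Call an embedding \emph{atomic} if it is the identity or an ultrapower embedding of the form $j^*_E$. We claim that for atomic $j$ and $j'$ there are $k'$ and $k$, atomic in the targets of $j$ and $j'$ respectively, which have the same target and satisfy $k'\circ j=k\circ j'$. By elementarity, the claim then holds in every finite iterate of $V[G]$. Given two ultrapower embeddings, factor them as in (3) and fill in the resulting rectangle one square at a time. Compositions of internal ultrapower embeddings are internal ultrapower embeddings, so UA follows.

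The claim is trivial if $j=j'$ or if one of them is the identity. So let $j=j^*_E$ and $j'=j^*_{E'}$, where $E\in\Ext_\delta$ and $E'\in\Ext_{\delta'}$. We may assume that either $\delta<\delta'$, or $\delta=\delta'$ and $E$ precedes $E'$. By (K2) and (K3), $E\in(\Ext_\delta)^{M_{E'}}$. Let $M'=M_{E'}[G^{E'}]$, and put
\[
k'=j(j'),\qquad k=j\uhr M'.
\]
Both maps have target $j(M')$, and $k'\circ j=k\circ j'$. The map $k'$ is atomic by elementarity. In particular $k\circ j'$ is an ultrapower embedding, and $j(M')$ is closed under $\omega$-sequences.

We check that every $f:\delta\to M_{E'}$ in $V$ belongs to $M_{E'}$. Since $j'$ is an ultrapower embedding with critical point at least $\delta$, we have $f\in M'$. By Lemma \ref{Lem:Preservation}(2), applied in $M'$, some $\sigma:\delta\to M_{E'}$ in $M_{E'}$ has range containing that of $f$. Then $f=\sigma\circ f'$ for some $f':\delta\to\delta$ in $V$, and $f'\in M_{E'}$.

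It follows that $k\uhr M_{E'}=j_E\uhr M_{E'}$ is the ultrapower map of $M_{E'}$ by $E$. By Lemma \ref{Lem:Unique}, with $k_0$ the identity, $E$ is correct in $M_{E'}$ and $k$ is its lift as defined in $M'$. By Lemma \ref{Lem:Factor}, $k$ is atomic in $M'$.
\end{proof}

\section{Realizing the Coherence Blueprint}\label{Sec:Realizing}

Let $F$ be admissible. We define $\qo_\alpha$ by recursion on $\alpha\in A$, assuming that the earlier stages satisfy the blueprint. In the next two subsections we work in $V[G_\alpha]$. The part of Lemma \ref{Lem:Preservation} concerning this model uses only the earlier stages, so $\alpha$ is inaccessible and $2^\alpha=\alpha^+$. We write $I=I_\alpha$.

\subsection{Forcing with Partial Strategies}

A condition will prescribe some of the values $x_s(\xi)$ as a function of the node $x[s,\xi]$. For a single coordinate this resembles the generalized Miller forcing of \cite{FZ}. Allowing $x_s$ to depend on $x_t$ for $t\subseteq s$ makes fusion possible, and allowing no other dependence gives the chain condition.

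\begin{definition}
A \emph{strategy} is a partial function $p$ into $\alpha$, whose domain consists of $s$-nodes of nonregular height, for various $s\in I$.
\begin{enumerate}
\item A node $u$ \emph{follows} $p$ if $u_s(\xi)=p(u[s,\xi])$ whenever $s\in\dom(u)$, $\xi<\hgt(u)$ and $u[s,\xi]\in\dom(p)$. Let $T(p)$ be the set of legal nodes which follow $p$.
\item Let $L^p_s$ be the set of heights of the $s$-nodes in $\dom(p)$, and let $\supp(p)=\{s\mid L^p_s\neq\emptyset\}$. For an $s$-node $u$, let $L^p(u)=\{\xi<\hgt(u)\mid u[s,\xi]\in\dom(p)\}$.
\item A \emph{dead end} of $p$ is an $s$-node $u$ of regular height which is not acceptable, although $u[s,\xi]\in T(p)$ for all $\xi<\hgt(u)$.
\end{enumerate}
The poset $\qo_\alpha$ consists of the strategies $p$ such that
\begin{enumerate}[label=(C\arabic*)]
\item $|p|\leq\alpha$, and each $L^p_s$ is nonstationary in $\alpha$;
\item for every dead end $u$ of $p$, the set $L^p(u)$ is nonstationary in $\hgt(u)$.
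\end{enumerate}
It is preordered by setting $q\geq p$ if $T(q)\subseteq T(p)$.
\end{definition}

The empty strategy is the weakest condition, and $q\supseteq p$ implies $q\geq p$. We will repeatedly use that if $T(q)\subseteq T(p)$, then every dead end of $q$ is a dead end of $p$.

\begin{lemma}\label{Lem:Operations}
Let $p\in\qo_\alpha$.
\begin{enumerate}
\item If $q\geq p$ and $u\in T(q)\cap\dom(p)$, then $u\in\dom(q)$ and $q(u)=p(u)$.
\item Let $u\in T(p)$, let $b\supseteq\dom(u)$ be closed with $|b|<\alpha$, and let $\hgt(u)\leq\gamma<\alpha$. Then $u$ extends to some $v\in T(p)$ with domain $b$ and height $\gamma$.
\item For $u\in T(p)$, let $p^u$ extend $p$ by sending $u[s,\xi]$ to $u_s(\xi)$, for all $s\in\dom(u)$ and all nonregular $\xi<\hgt(u)$. Then $p^u$ is a condition, and $T(p^u)$ is as in (B3).
\item If $r\geq p$ and $Y\subseteq T(r)$, then $p\cup(r\uhr Y)$ is a condition.
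\item For at most $\alpha$ many $s$, let $\mu_s<\alpha$ and $J_s\subseteq\mu_s+1$ be given. Extend $p$ by assigning the value $\mu_s$ to each $s$-node outside $\dom(p)$ whose height is nonregular and lies in $J_s$. The result is a condition. We say that it is obtained by \emph{filling $s$ on $J_s$}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $u$ by one level, obeying $q$ where it is defined and choosing arbitrary values elsewhere. Every such extension is in $T(q)$, since its height is nonregular. So every such extension follows $p$, and the assertion follows.

(2) Define the missing values $v_s(\xi)$ by recursion on $\xi<\gamma$. Use $0$ if $\xi$ is regular. Otherwise use $p(v[s,\xi])$ if this is defined, and $\gamma$ if it is not. Then $v$ follows $p$. Suppose that $\beta\leq\gamma$ is least such that some $v[s,\beta]$ is unacceptable. This node is a dead end of $p$, and $\beta>\hgt(u)$ if $s\in\dom(u)$. By (C2), there are unboundedly many nonregular $\xi<\beta$ with $v[s,\xi]\notin\dom(p)$. For a large enough such $\xi$ we have $v_s(\xi)=\gamma\geq\beta$. So $v[s,\beta]$ is acceptable after all.

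In (3)--(5), clause (C1) is clear. Call the new strategy $p'$, and let $v$ be a dead end of $p'$, say an $s$-node of height $\beta$. Since $v$ is a dead end of $p$, it suffices to show that $L^{p'}(v)\setminus L^p(v)$ is nonstationary in $\beta$.

(3) Induction on levels shows that a node follows $p^u$ if and only if it follows $p$ and is compatible with $u$. If $s\notin\dom(u)$, the difference is empty. If $s\in\dom(u)$ and $\beta>\hgt(u)$, it is bounded in $\beta$. In the remaining case $v=u[s,\beta]$, which is impossible because $u$ is legal.

(4) By (1), $p'$ is a function. If $v[s,\xi]\in T(r)$ for all $\xi<\beta$, then $v$ is a dead end of $r$, and the difference is contained in the nonstationary set $L^r(v)$. Otherwise the difference is bounded in $\beta$.

(5) We may assume that $s$ is filled. If $\beta>\mu_s$, the difference is bounded. If $\beta\leq\mu_s$, it is empty, since any $\xi$ in it would satisfy $v_s(\xi)=\mu_s\geq\beta$, making $v$ acceptable.
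\end{proof}

\begin{lemma}\label{Lem:B1B4}
$\qo_\alpha$ satisfies (B1)--(B4).
\end{lemma}
\begin{proof}
Conditions and nodes are coded by $\alpha$-sequences from $F(\alpha)$. Whether a strategy is a condition depends only on such sequences and on the listed parameters. This gives (B1). Property (B3) follows from the definitions and Lemma \ref{Lem:Operations}(3).

For the chain condition, put $a(p)=\bigcup\supp(p)$, a set of size at most $\alpha$. Since $2^\alpha=\alpha^+$, among any $\alpha^{++}$ conditions there are $\alpha^{++}$ whose sets $a(p)$ form a $\Delta$-system, with root $a$ say. Two of these, $p$ and $q$, have the same restriction to the $s$-nodes with $s\subseteq a$. Then $p\cup q$ is a function. Its dead ends are dead ends of both $p$ and $q$, so it is a condition.

Let $\qo^\mu_\alpha$ consist of the $p$ whose domain contains every $s$-node of nonregular height at most $\mu$, for each $s\in\supp(p)$. This set is dense by filling. Let $\la p_i\mid i<\theta\ra$ be increasing in $\qo^\mu_\alpha$, with $\theta\leq\mu$. Put $T=\bigcap_iT(p_i)$ and $p=\bigcup_i(p_i\uhr T)$. By Lemma \ref{Lem:Operations}(1), $p$ is a function. Induction on height shows that $T(p)\subseteq T$, and (C1) is clear. Let the $s$-node $v$ be a dead end of $p$, of height $\beta$. It is a dead end of every $p_i$. If $\beta>\mu$, then $L^p(v)$ is covered by fewer than $\beta$ nonstationary sets. If $\beta\leq\mu$, then $s$ is in no $\supp(p_i)$, since otherwise $L^{p_i}(v)$ would contain all nonregular $\xi<\beta$, contrary to (C2). In that case $L^p(v)=\emptyset$. So $p$ is a condition, and by density the sequence has an upper bound in $\qo^\mu_\alpha$. This proves (B2).

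For (B4), let $g$ be generic, and fix $s$ and $\xi$. By Lemma \ref{Lem:Operations}(2), every $T(p)$ contains an $s$-node $u$ of height $\xi$, and $T(p^u)$ contains no other. So exactly one $s$-node of height $\xi$ lies in $T(p)$ for all $p\in g$. These nodes are pairwise compatible, and they define $x=x^\alpha$. Conversely, suppose that $q\in g$ forces that all nodes $x[s,\xi]$ lie in $T(p)$. For $u\in T(q)$, the condition $q^u$ forces that $x$ extends $u$, so $u\in T(p)$. Hence $q\geq p$ and $p\in g$.

Finally, given $p$ and $\nu\neq\nu'$, choose a nonregular $\xi\notin L^p_{\{\nu\}}\cup L^p_{\{\nu'\}}$ and a node of height $\xi$ in $T(p)$ with domain $\{\{\nu\},\{\nu'\}\}$. Extend it by two different values to a node $u\in T(p)$. Then $p^u$ forces $x_{\{\nu\}}\neq x_{\{\nu'\}}$.
\end{proof}

\subsection{Fusion}

Let $\la p_i\mid i<\theta\ra$ be a $\subseteq$-increasing sequence of conditions which is continuous, in the sense that unions are taken at limits. Call step $i$ \emph{exceptional} for $s$ if $\dom(p_{i+1})\setminus\dom(p_i)$ contains an $s$-node of height at most $i$.

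\begin{lemma}\label{Lem:Union}
If $\theta\leq\alpha$ is a limit ordinal and each $s$ has only finitely many exceptional steps, then $p=\bigcup_{i<\theta}p_i$ is a condition.
\end{lemma}
\begin{proof}
Let the $s$-node $v$ be a dead end of $p$, and hence of each $p_i$. Every $\xi\in L^p(v)\setminus L^{p_0}(v)$ belongs to $L^{p_{i+1}}(v)$ for some $i$ which is either exceptional for $s$ or less than $\xi$. So $L^p(v)$ is covered by finitely many nonstationary subsets of $\hgt(v)$ together with a diagonal union of such sets. It is therefore nonstationary. The same argument applies to $L^p_s$ in $\alpha$.
\end{proof}

\begin{lemma}\label{Lem:OneLevel}
Let $p$ be a condition, let $\gamma<\alpha$, let $b$ be closed with $|b|<\alpha$, and let $D$ be dense open. There is a condition $q\supseteq p$ such that
\begin{enumerate}
\item $\dom(q)\setminus\dom(p)$ contains no $s$-node of height at most $\gamma$ with $s\in b$;
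\item $q^u\in D$ for all $(b,\gamma)$-small $u\in T(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the $(b,\gamma)$-small nodes, with repetitions, as $\la u_i\mid i<\mu\ra$, where $\mu$ is an infinite cardinal and $\gamma<\mu<\alpha$. To \emph{saturate} a condition means to fill each $s\in b$ on $(\gamma,\mu]$, and each other $s$ in its support on $[0,\mu]$. We build a continuous $\subseteq$-increasing sequence $\la p_i\mid i\leq\mu\ra$. Let $p_0$ be the saturation of $p$.

If $u_i\notin T(p_i)$, let $p_{i+1}=p_i$. Otherwise write $u=u_i$, and choose $r\geq(p_i)^u$ in $D$. Let $Y$ consist of the $s$-nodes in $T(r)$, for all $s$, except those of height at most $\gamma$ with $s\in b$. By Lemma \ref{Lem:Operations}(4), $p'=p_i\cup(r\uhr Y)$ is a condition, and clearly $u\in T(p')$.

We check that $(p')^u\geq r$, by showing by induction on height that every $v\in T((p')^u)$ follows $r$. Let $\xi<\hgt(v)$ and $v[s,\xi]\in\dom(r)$. By induction, $v[s,\xi]\in T(r)$. If this node is in $Y$, then $v_s(\xi)=r(v[s,\xi])$ because $v$ follows $p'$. Otherwise $s\in b$ and $\xi\leq\gamma$, so $v[s,\xi]=u[s,\xi]$. By Lemma \ref{Lem:Operations}(1), applied to $r\geq(p_i)^u$, we get $r(v[s,\xi])=u_s(\xi)=v_s(\xi)$.

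Let $p_{i+1}$ be the saturation of $p'$. No step adds a node forbidden by (1). In view of the saturations, step $i$ can be exceptional for $s$ only if $s$ enters the support at that step. So Lemma \ref{Lem:Union} applies at all limits, and $q=p_\mu$ is as required.
\end{proof}

\begin{lemma}\label{Lem:B5B6}
$\qo_\alpha$ satisfies (B5) and (B6).
\end{lemma}
\begin{proof}
For (B5), we build a continuous $\subseteq$-increasing sequence $\la p_\gamma\mid\gamma\leq\alpha\ra$ with $p_0=p$. At step $\gamma$, enumerate $\supp(p_\gamma)$ without repetitions as $\la s^\gamma_\xi\ra_\xi$, in order type at most $\alpha$. Let $b_\gamma$ be the least closed set containing $\{0\}$ and all $s^\zeta_\xi$ with $\zeta,\xi<\gamma$. First fill each $s^\gamma_\xi\notin b_\gamma$ on $[0,\xi]$. Then apply Lemma \ref{Lem:OneLevel} to $\gamma$, $b_\gamma$ and $D_\gamma$, and call the result $p_{\gamma+1}$.

Suppose that $s\in\supp(p_\zeta)$ for some $\zeta<\gamma$, say $s=s^\zeta_\xi$. If $s\in b_\gamma$, then step $\gamma$ is not exceptional for $s$, by construction. If $s\notin b_\gamma$, then $\xi\geq\gamma$ and $s\notin b_\zeta$. So $s$ was filled on $[0,\xi]$ at step $\zeta$, and again step $\gamma$ is not exceptional. Thus each $s$ has at most two exceptional steps, and Lemma \ref{Lem:Union} applies at all limits. The condition $q=p_\alpha$ and the sets $b_\gamma$ witness (B5).

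For (B6), let $\la D_\gamma\mid\gamma<\alpha\ra$ list the given dense open sets. By (B2) we may assume that they are decreasing. Take $q$ and $\vec b$ as in (B5). Let $Z_\xi$ be the set of all $q^u$, where $u\in T(q)$ is $(b_\gamma,\gamma)$-small for some $\gamma\geq\xi$. Then $Z_\xi\subseteq D_\xi$ and $|Z_\xi|\leq\alpha$. We show that $Z_\xi$ is predense above $q$.

Let $r\geq q$. By (C1) and the continuity of $\vec b$, there is a club $C\subseteq\alpha$ such that $\gamma\notin L^r_s$ whenever $\gamma\in C$ and $s\in b_\gamma$. Using Lemma \ref{Lem:Operations}(2), choose ordinals $\xi<\gamma_0<\gamma_1<\cdots$ in $C$ and an increasing sequence of nodes $u_n\in T(r)$, such that $u_n$ has domain $b_{\gamma_n}$, height $\gamma_n$, and values below $\gamma_{n+1}$. Then $\gamma=\sup_n\gamma_n$ is a nonregular element of $C$. The union of the $u_n$, followed by a level of zeros, is a $(b_\gamma,\gamma)$-small node $u\in T(r)$. The condition $r^u$ extends both $r$ and $q^u\in Z_\xi$.
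\end{proof}

\subsection{The Final Forcing and Its Properties}

By Lemmas \ref{Lem:B1B4} and \ref{Lem:B5B6}, for each admissible $F$ there is an iteration $\po$ satisfying the coherence blueprint. It remains to choose $F$.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lem:Strength}, there is a first $E\in\Ext_\kappa$ with $j_E(\kappa)\geq\lambda$. If $E$ has an immediate successor $E'$ in $\Ext_\kappa$, replace $V$ by $M_{E'}$. By (K2), this keeps $H_\lambda$ and makes $E$ the last element of $\Ext_\kappa$. Lemma \ref{Lem:Strength} then gives $j_E(\kappa)<\lambda^+$. Next, pass to $L[\vec E\uhr\lambda^{+\omega}]$. This model has the same $H_{\lambda^{+\omega}}$ and is again its own core model. It has no measurable cardinal above $\kappa$, by (K3) below $\lambda^{+\omega}$ and by Scott's argument from there on. We take it as $V$. Thus $\kappa$ is the largest measurable cardinal, and $E$ is the only member of $\Ext_\kappa$ with $j_E(\kappa)\geq\lambda$.

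Let $A$ be the set of all measurable cardinals. Put $F(\kappa)=\lambda$. For $\alpha\in A\cap\kappa$, let $F(\alpha)$ be the least cardinal of cofinality greater than $\alpha$ which exceeds $j_{E'}(\alpha)$ for all $E'\in\Ext_\alpha$. Since $\alpha^{++}\leq F(\alpha)\leq\rho(\alpha)$, the first clause of admissibility holds.

Let $E'\in\Ext_\delta$ be any extender other than $E$. Then $\delta\in A$ and $j_{E'}(\delta)<F(\delta)$. So $j_{E'}(F)(\delta)$ is either undefined or less than $F(\delta)$. Thus $E'$ obeys the second clause of admissibility, and is not correct.

We show that $E$ is correct. Since $H_\lambda\subseteq M_E$, the cardinal $\kappa$ is measurable in $M_E$, and so $\mu=j_E(F)(\kappa)$ is defined. By (K2), $\mu$ is the least $M_E$-cardinal of $M_E$-cofinality greater than $\kappa$ which exceeds $j_{E'}(\kappa)$ for all $E'\in\Ext_\kappa\setminus\{E\}$. Hence $\kappa^{++}\leq\mu\leq\lambda$. If $\mu<\lambda$, then $\mu$ is a cardinal of cofinality greater than $\kappa$ in $V$. Lemma \ref{Lem:Strength} would then give $E'\in\Ext_\kappa$ with $\mu\leq j_{E'}(\kappa)<\mu^+\leq\lambda$, a contradiction. So $\mu=\lambda$.

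Therefore $F$ is admissible, and $E$ is the only correct extender. Let $G\subseteq\po$ be generic. By Theorem \ref{Thm:Blueprint}, cofinalities are preserved and $2^\kappa=\lambda$ in $V[G]$. Moreover, every ultrapower embedding of $V[G]$ is one of the finite iterates $i_n$ of $j^*_E$, where $i_0$ is the identity and $i_{n+1}=i_n(j^*_E)\circ i_n$.

Let $U$ be the normal measure derived from $j^*_E$. Then $j_U=i_n$ for some $n\geq1$. Since $j_U(\kappa)\leq j_E(\kappa)$ and $i_n(\kappa)$ is strictly increasing in $n$, we get $j_U=j^*_E$. Hence $i_n=j_{U^n}$ for all $n$. Ultrafilters with the same ultrapower embedding are isomorphic, so every $\sigma$-complete ultrafilter is isomorphic to some $U^n$, where $U^0$ is principal. For $n\geq1$, the map $i_n$ has critical point $\kappa$, and its derived normal measure is $U$. So $\kappa$ is the only measurable cardinal and $U$ is its only normal measure. Finally, $V[G]=L[X,U]$ for a set of ordinals $X$ which codes $G$ and the extender sequence of $V$.
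\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Strong}]
By Lemma \ref{Lem:Strength} and (K3), there is no measurable cardinal above $\kappa$. Let $A$ be the set of measurable cardinals above $\eta$, and let $F(\alpha)=\alpha^{+\eta}$. If $E\in\Ext_\delta$ and $\delta\in j_E(A)$, then $\delta>j_E(\eta)\geq\eta$. So $\delta\in A$ and $j_E(F)(\delta)=(\delta^{+\eta})^{M_E}\leq F(\delta)$. Thus $F$ is admissible. By Theorem \ref{Thm:Blueprint}, $V[G]$ has the same cofinalities as $V$, satisfies UA, and has $2^\alpha=\alpha^{+\eta}$ for $\alpha\in A$. By (K4), every measurable cardinal of $V[G]$ above $\eta$ lies in $A$.

Let $\theta>\kappa^{+\eta}$ be regular with $\po\in H_\theta$, and choose $E\in\Ext_\kappa$ with $j_E(\kappa)\geq\theta$. Then $H_\theta\subseteq M_E$, so $E$ is correct. As $G=G_{\kappa+1}$, the target of $j^*_E$ contains $H_\theta[G]=H_\theta^{V[G]}$. Hence $\kappa$ is strong in $V[G]$.
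\end{proof}

We end with the partial converse to Theorem \ref{Thm:Main} mentioned in the introduction. It is a routine consequence of (K4). It applies to $\lambda=\kappa^{+n}$ for $2\leq n<\omega$, and to all extensions by posets which add no $\omega$-sequences, such as ours.

\begin{proposition}\label{Prop:Necessary}
Assume that $V=K$ and $\pistol$ does not exist. Let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa$ and $\mu^\kappa<\lambda$ for all $\mu<\lambda$. Suppose that $\kappa$ is measurable and $2^\kappa\geq\lambda$ in a set-generic extension, each of whose countable sets of ordinals is covered by a set which is countable in $V$. Then $\kappa$ is $H_\lambda$-strong in $V$.
\end{proposition}
\begin{proof}
Let $U$ be a normal measure on $\kappa$ in the extension. Then $j_U(\kappa)>\lambda$, and $j_U\uhr V$ is a finite iteration by Lemma \ref{Lem:Finite}. By (K2), it suffices to find $E\in\Ext_\kappa$ with $j_E(\kappa)\geq\lambda$. Suppose there is none.

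Let $E\in\Ext_\delta$ with $\delta\leq\kappa$. Then $j_E(\delta)<\lambda$, using (K3) if $\delta<\kappa$. So $|j_E(\mu)|\leq|j_E(\delta)|\cdot\mu^\kappa<\lambda$ for all infinite $\mu<\lambda$. Since $\cf(\lambda)>\kappa$, it follows that $j_E(\lambda)=\lambda$. Hence $M_E$ satisfies the same cardinal arithmetic assumptions, and the same supposition, for the pair $j_E(\kappa)<\lambda$. An extender with critical point above $\kappa$ does not move $\kappa$, and neither do the extenders after it in the iteration. By induction along the iteration, $j_U(\kappa)<\lambda$, a contradiction.
\end{proof}

\end{document}
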